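\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{recollection}[thm]{Recollection}

\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Db}{\mathrm D^b}
\newcommand{\Xss}{X^{\mathrm{ss}}}
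\newcommand{\Xus}{X^{\mathrm{us}}}
\newcommand{\nb}{\overline{\nabla}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\res}{res}

\begin{document}

\title{Magic windows in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Halpern-Leistner and Sam described the derived category of a Deligne--Mumford GIT quotient of a quasi-symmetric representation by an explicit window of vector bundles, in characteristic $0$ and under a genericity hypothesis. We prove their theorem over every field, for every nonempty tame quotient. There is no genericity hypothesis, no bound on the characteristic, and no separability assumption on the unstable strata. The resulting derived equivalences also exist over regular base rings, such as $\bZ$. For quotients with arbitrary finite stabilizers we show that restriction from the window is a localization, give a necessary and sufficient condition for it to be an equivalence, and show by examples that tameness cannot be dropped.
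\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Bondal--Orlov and Kawamata conjectured that a flop between smooth varieties preserves the derived category of coherent sheaves \cite{BO,Kaw}. Suppose that the two sides of the flop are GIT quotients $\Xss(\ell)/G$ and $\Xss(\ell')/G$ of one representation $X$. Following \cite{Seg,HL15,BFK}, one then looks for a \emph{window}: a subcategory of $\Db(X/G)$ which restriction identifies with the derived category of either quotient.

Halpern-Leistner and Sam \cite{HLS} found such windows for the \emph{quasi-symmetric} representations of \v Spenko and Van den Bergh \cite{SVdB}. These are the representations whose weights on each line through the origin add up to zero. Let $M$ be the weight lattice and $W$ the Weyl group. They attach to $X$ a polytope $\nb\subset M_\bR$, and to each $\delta\in M_\bR^W$ the category $\cM(\delta+\nb)$ generated by the bundles $\cO_X\otimes V$ for which $V$ has all its weights in $\delta+\nb$. Their magic window theorem \cite[Theorem 3.2]{HLS} says that
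\[
\res\colon \cM(\delta+\nb)\longrightarrow \Db(\Xss(\ell)/G)
\]
is an equivalence if the quotient is Deligne--Mumford and the boundary of $\delta+\nb$ avoids $M$. It has two further hypotheses. The field must have characteristic $0$, and $X$ must be generic, in the sense that no proper subspace spanned by weights of $X$ contains $M_\bR^W$.

We remove both. Recall that a stack with finite inertia is \emph{tame} if its geometric stabilizer group schemes are linearly reductive \cite{AOV}. Every variety is tame, and in characteristic $0$ a GIT quotient is tame exactly when it is Deligne--Mumford.

\begin{thm}[Theorem \ref{thm:main}]\label{thm:intro}
Let $G$ be a split connected reductive group over an arbitrary field, $X$ a quasi-symmetric representation, and $\ell$ a character such that $\Xss(\ell)/G$ is nonempty and tame. Then
\[
\res\colon \cM(\delta+\nb)\longrightarrow \Db(\Xss(\ell)/G)
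\]
is an equivalence if and only if $M\cap\partial(\delta+\nb)=\emptyset$. The $\delta$ with this property form a dense open subset of $M_\bR^W$.
\end{thm}

The last assertion needs proof, because without genericity a facet may be parallel to $M_\bR^W$. Example \ref{ex:nongeneric} shows that genericity is a real restriction already in characteristic $0$. Disconnected groups are treated in Remark \ref{rem:disconnected}.

\begin{cor}[Corollary \ref{cor:equiv}, Theorem \ref{thm:base}]
All nonempty tame GIT quotients of a quasi-symmetric representation are derived equivalent. This also holds over a regular noetherian domain, for quotients all of whose fibers are nonempty and tame.
\end{cor}

In characteristic $p$ a quotient with finite stabilizers need not be tame. In that generality we have the following criterion, where $\Xus$ denotes the reduced unstable locus.

\begin{thm}[Theorem \ref{thm:main}]\label{thm:intro2}
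Suppose that $\Xss(\ell)$ is nonempty with finite stabilizers, and that $M\cap\partial(\delta+\nb)=\emptyset$. Then $\res$ is a Verdier quotient functor. It is an equivalence if and only if
\[
H^*(G,\cO_{\Xus}(t\ell))=0\qquad\text{for } t\gg0.
\]
If the quotient is Deligne--Mumford, this happens if and only if it is tame.
\end{thm}

The criterion can fail. For the $\mathrm{GL}_2$-module $T^*\Sym^3k^2$, the running example of \cite{HLS}, the magic window theorem holds precisely when $p\neq2,3$ (Example \ref{ex:cubic}). In every positive characteristic there is a quasi-symmetric representation with two nonempty quotients which have finite stabilizers and inequivalent derived categories (Example \ref{ex:frobenius}).

\subsection{Methods and earlier work}

In \cite{HLS}, full faithfulness comes from the quantization theorem \cite{Tel,HL15}, applied to the Kempf--Ness strata of the unstable locus. That theory is available over any noetherian base for $\Theta$-strata \cite{HL20}. In characteristic $p$, however, the natural parametrization of a Kempf--Ness stratum may be inseparable (see \cite{Hes}), and then one does not have a $\Theta$-stratum. Characteristic-free results were known in particular cases, notably for determinantal varieties \cite{BLV}.

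Our argument does not use the stratification. Call a complex \emph{negligible} if its sufficiently high twists by $\ell$ have no equivariant cohomology, with any coefficients. Negligible complexes are supported on the unstable locus, but in characteristic $p$ the converse is false. We first prove the window theorem modulo negligible complexes, by sliding the window in the direction $-\ell$. This step is modeled on Serre's description of coherent sheaves on a projective scheme. The complexes it uses are those of \cite{SVdB,HLS}. We order them by Euclidean distance from the window. Related orderings underlie the semiorthogonal decompositions of \cite{SVdB2} and \cite{BPT} in characteristic $0$, and ordering by a norm is the approach of \cite{BPT}.

The second step is specific to positive characteristic. We use the cohomological finite generation theorem of Touz\'e and van der Kallen \cite{TvdK} and Balmer's theorem on disconnected supports \cite{Bal07}. They show that if the quotient is tame, then any difference between unstable and negligible complexes splits off as a direct summand of the bundles in the window. A vector bundle on $X$ has no torsion summand, so the difference is zero.

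We keep the hypothesis of quasi-symmetry throughout. The corresponding question for arbitrary representations with trivial determinant is not settled here.

\subsection{Notation}

Outside Theorem \ref{thm:base} and Example \ref{ex:quiver} we work over a field $k$ of characteristic $p\ge0$. The group $G$ is split, connected and reductive, with maximal torus and Borel subgroup $T\subset B$. The roots of $B$ are negative. We write $M^+$ for the dominant weights, $\rho$ for half the sum of the positive roots, and $w_0$ for the longest element of $W$, and we put $\mu^*=-w_0\mu$. We fix a $W$-invariant inner product on $M_\bR$. For $\chi\in M^+$, the simple module $L(\chi)$ and the induced module $H^0(\chi)$ are as in \cite{Jan}.

The weights of $X^\vee$, with multiplicity, are $\beta_1,\dots,\beta_n$, and $\beta_S=\sum_{i\in S}\beta_i$. We always assume that $X$ is quasi-symmetric. We write $\cD=\Db(X/G)$ for the bounded derived category of equivariant coherent sheaves, $\Hom^*$ for the sum of its Ext groups, and $V_X=\cO_X\otimes V$ for a finite-dimensional $G$-module $V$. Unless we say ``thick'', a subcategory is generated using shifts and cones only.

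We fix a character $\ell\in M^W$. Real parameters, as allowed in \cite{HLS}, give no further semistable loci. A \emph{semi-invariant} is an element $s\in H^0(G,\cO_X(t\ell))$ with $t>0$, and $\Xss=\Xss(\ell)$ is the union of the nonvanishing loci $X_s$. We put $\cY=\cY(\ell)=\Xss/G$. If all stabilizers on $\Xss$ are finite, then $G$ acts properly on $\Xss$, and the coarse space of $\cY$ is the GIT quotient, which is projective over $\Spec k[X]^G$ \cite{MFK}.

\section{Zonotopes and unstable complexes}

\subsection{The polytope $\nb$}

Consider the zonotope and its support function
\[
Z=\sum_i\bigl[-\tfrac14\beta_i,\tfrac14\beta_i\bigr],\qquad
h(\lambda)=\max_{z\in Z}\pair{\lambda}{z}=\tfrac14\sum_i|\pair{\lambda}{\beta_i}|.
\]
In \cite{SVdB,HLS}, $Z$ is called $\frac12\overline\Sigma$. For $\lambda\in M_\bR$ put $J_\lambda=\{i\mid\pair{\lambda}{\beta_i}<0\}$. Since $\sum_i\beta_i=0$, we have $\pair{\lambda}{\beta_{J_\lambda}}=-2h(\lambda)$. The polytope of \cite{HLS} is
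\[
\nb=\Bigl\{\mu\in M_\bR\ \Big|\ \pair{\lambda}{\mu}\le h(\lambda)-\tfrac12\sum_{\alpha>0}|\pair{\lambda}{\alpha}|\ \text{ for all }\lambda\in M_\bR\Bigr\}.
\]
The letter $\delta$ will always denote a point of $M_\bR^W$.

\begin{lem}\label{lem:polytope}
A dominant weight $\chi$ lies in $\delta+\nb$ if and only if $\chi+\rho\in\delta+Z$. The same holds for the interiors in $M_\bR$, and hence for the boundaries.
\end{lem}

\begin{proof}
The right side of the inequality defining $\nb$ is $W$-invariant in $\lambda$. On each $W$-orbit, $\pair{\lambda}{\chi-\delta}$ is largest at the dominant representative. So $\chi\in\delta+\nb$ if and only if $\pair{\lambda}{\chi+\rho-\delta}\le h(\lambda)$ for all dominant $\lambda$. For the same reason this is equivalent to $\chi+\rho\in\delta+Z$. The interiors are described by the strict inequalities for $\lambda\ne0$.
\end{proof}

For a $W$-stable convex set $P\subset M_\bR$, let $\cL(P)\subset\cD$ be generated by the $L(\chi)_X$ with $\chi\in M^+$ and $\chi+\rho\in P$. The weights of $L(\chi)$ lie in the convex hull of $W\chi$, so Lemma \ref{lem:polytope} gives
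\[
\cM_\delta:=\cM(\delta+\nb)=\cL(\delta+Z).
\]
Duality exchanges $\cM_\delta$ and $\cM_{-\delta}$. In \cite{HLS} the window is also closed under direct summands. This does not affect full faithfulness, and it adds nothing when $\res$ is an equivalence.

\begin{lem}\label{lem:faces}
Let $\lambda\in M_\bR$.
\begin{enumerate}
\item If $\chi\in M^+$ and $\pair{\lambda}{-}$ attains its maximum on some $W$-stable set at $\chi+\rho$, then $\lambda$ is dominant.
\item If $\pair{\lambda}{-}$ attains its maximum on $\delta+Z$ at $z$, then $z+\beta_S\in\delta+Z$ for all $S\subset J_\lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Compare the values at $\chi+\rho$ and $s_\alpha(\chi+\rho)$, and use that $\chi+\rho$ is strictly dominant.

(2) For each line $L$ spanned by some $\beta_i$, let $\gamma_L$ be the sum of the $\beta_i$ on one half of $L$, chosen so that $\pair{\lambda}{\gamma_L}\ge0$. By quasi-symmetry, those on the other half add up to $-\gamma_L$. Thus $Z=\sum_L[-\frac12\gamma_L,\frac12\gamma_L]$. Write $z-\delta=\sum_L c_L\gamma_L$ with $|c_L|\le\frac12$. Maximality forces $c_L=\frac12$ whenever $\pair{\lambda}{\gamma_L}>0$. Adding $\beta_S$ changes only these coefficients, and lowers each by at most $1$.
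\end{proof}

\subsection{Negligible complexes}

\begin{lem}\label{lem:bundles}
The bundles $L(\chi)_X$, for $\chi\in M^+$, generate $\cD$.
\end{lem}

\begin{proof}
Let $F$ be a finitely generated equivariant $k[X]$-module. Choose a finite-dimensional $G$-submodule $F_0$ generating it, and put $F_m=k[X]_{\le m}F_0$. The Koszul resolution of the diagonal resolves $F$ by the modules $k[X]\otimes\bigwedge^jX^\vee\otimes_kF$. It is exhausted by the subcomplexes $P_m$ with terms $k[X]\otimes\bigwedge^jX^\vee\otimes F_{m-j}$. The quotient $P_m/P_{m-1}$ is $k[X]$ tensored with the degree $m$ part of the Koszul complex of $\operatorname{gr}F$, which is exact for $m\gg0$. So for large $m$, $P_m$ is a finite resolution of $F$ by bundles $V_X$. Now take composition series.
\end{proof}

In particular $\cD$ is a rigid tensor triangulated category. Let $\cU\subset\cD$ be the thick tensor ideal of complexes supported on $\Xus$. Coherent sheaves on $\cY$ form a Serre quotient of those on $X/G$, so $\Db(\cY)=\cD/\cU$ \cite[Theorem 3.2]{Miy}.

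\begin{defn}
A complex $F\in\cD$ is \emph{negligible} if for every $E\in\cD$ we have $\Hom^*(E,F(t\ell))=0$ for all sufficiently large integers $t$. We write $\cN$ for the category of negligible complexes.
\end{defn}

By Lemma \ref{lem:bundles} it is enough to test with $E=V_X$. The category $\cN$ is a thick tensor ideal. It is closed under duality, since $F^\vee$ is a summand of $F^\vee\otimes F\otimes F^\vee$. Taking $E=F$ shows that some power of any given semi-invariant acts by zero on a negligible $F$. Hence $\cN\subset\cU$.

\subsection{Koszul complexes}

Let $\pi\colon X/B\to X/G$ be the projection. It is smooth and proper, with relative canonical bundle $\cO(-2\rho)$.

\begin{recollection}\label{rec:rep}
The following hold in every characteristic \cite[II.4.5, II.4.7, II.4.10, II.6.13]{Jan}.
\begin{enumerate}
\item (Kempf vanishing.) For $\chi\in M^+$ we have $R\pi_*\cO(\chi)=H^0(\chi)_X$. The module $H^0(\chi)$ contains $L(\chi)$ once, and its other composition factors have smaller highest weight.
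\item (Strong linkage.) If $\mu\in M$ and $L(\chi)$ is a composition factor of $H^*(G/B,\mu)$, then $\chi+\rho$ is at most the dominant conjugate of $\mu+\rho$ in the dominance order. It therefore lies in the convex hull of $W(\mu+\rho)$. Thus $R\pi_*\cO(\mu)\in\cL(P)$ whenever $\mu+\rho\in P$.
\item A $B$-module has no cohomology unless one of its weights is a nonnegative combination of negative roots. For a finite-dimensional $G$-module $V$, the total cohomology $H^*(G,V)=H^*(B,V)$ is finite-dimensional.
\end{enumerate}
\end{recollection}

Let $\lambda\in M_\bR$ be dominant. The weight spaces of $X^\vee$ on which $\lambda$ is negative span a $B$-submodule. Let $X_\lambda\subset X$ be its zero locus, and for $\chi\in M$ put
\[
C_{\lambda,\chi}=R\pi_*\bigl(\cO_{X_\lambda}(\chi)\bigr).
\]
Up to the sign of $\lambda$, these are the complexes of \cite{SVdB,HLS}. Filtering the terms of the Koszul resolution of $\cO_{X_\lambda}$ by characters of $B$ shows:
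\begin{equation}\label{eq:koszul}
\operatorname{cone}\bigl(R\pi_*\cO(\chi)\to C_{\lambda,\chi}\bigr)\ \text{ is generated by the }\ R\pi_*\cO(\chi+\beta_S),\quad \emptyset\ne S\subset J_\lambda.
\end{equation}

\begin{prop}\label{prop:C}
Let $\lambda$ be dominant and $\chi\in M$.
\begin{enumerate}
\item If $\pair{\lambda}{\chi+\rho-\delta}>h(\lambda)$, then $\Hom^*(\cM_\delta,C_{\lambda,\chi})=0$.
\item If $\pair{\lambda}{\chi+\rho-\delta}<h(\lambda)$, then $\Hom^*(C_{\lambda,\chi},\cM_\delta)=0$.
\item If $\pair{\lambda}{\ell}>0$, then $C_{\lambda,\chi}\in\cN$.
\item If $\pair{\lambda}{\ell}=0$, $\lambda\neq0$, and $\cY$ has finite stabilizers, then $C_{\lambda,\chi}\in\cU$.
\end{enumerate}
\end{prop}

\begin{proof}
By adjunction,
\[
\Hom^*\bigl(L(\mu)_X,C_{\lambda,\chi}(t\ell)\bigr)=H^*\bigl(B,\,L(\mu)^\vee\otimes k[X_\lambda]\otimes k_{\chi+t\ell}\bigr).
\]
Every weight of the coefficient module pairs with $\lambda$ to at least $\pair{\lambda}{\chi+t\ell-\mu}$. If this number is positive, the cohomology vanishes by Recollection \ref{rec:rep}(3). Taking $t=0$ gives (1), and taking $t\gg0$ gives (3).

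Grothendieck duality for $X_\lambda\subset X$ and for $\pi$ identifies $C_{\lambda,\chi}^\vee$ with a shift of $C_{\lambda,\chi'}$, where $\chi'+\rho=-(\chi+\rho)-\beta_{J_\lambda}$. Under the hypothesis of (2),
\[
\pair{\lambda}{\chi'+\rho+\delta}=2h(\lambda)-\pair{\lambda}{\chi+\rho-\delta}>h(\lambda).
\]
So (2) follows from (1) applied to $-\delta$.

For (4), let $x\in X_\lambda$, and let $x_0$ be its projection to the sum of the weight spaces orthogonal to $\lambda$. A semi-invariant $s$ has $\lambda$-weight zero, while the coordinates on $X_\lambda$ have nonnegative $\lambda$-weight. Hence $s(x)=s(x_0)$. The weights of $x_0$ do not span $M_\bR$, so $x_0$ has an infinite stabilizer and $s(x_0)=0$. Thus $G\cdot X_\lambda$, which contains the support of $C_{\lambda,\chi}$, is unstable.
\end{proof}

For $\chi\in M$, let $z$ be the point of $\delta+Z$ nearest to $\chi+\rho$, and put
\[
\lambda_\delta(\chi)=\chi+\rho-z,\qquad d_\delta(\chi)=|\lambda_\delta(\chi)|.
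\]
For dominant weights, write $\mu\prec\chi$ if $(d_\delta(\mu),|\mu+\rho|)$ is lexicographically smaller than $(d_\delta(\chi),|\chi+\rho|)$. Each weight has finitely many predecessors.

\begin{prop}\label{prop:reduce}
Let $\chi\in M^+$ with $\lambda:=\lambda_\delta(\chi)\neq0$. Then $\lambda$ is dominant and $\pair{\lambda}{\chi+\rho-\delta}>h(\lambda)$. The bundle $L(\chi)_X$ is generated by $C_{\lambda,\chi}$ together with the $L(\mu)_X$ for $\mu\prec\chi$. The same is true with $C_{\lambda^*,\chi^*}^\vee$ in place of $C_{\lambda,\chi}$.
\end{prop}

\begin{proof}
Put $r=|\lambda|$. The function $\pair{\lambda}{-}$ attains its maximum on $\delta+Z$ at $z$, so $\pair{\lambda}{\chi+\rho-\delta}=h(\lambda)+r^2$. It attains its maximum on the closed $r$-neighborhood of $\delta+Z$ at $\chi+\rho$, so $\lambda$ is dominant by Lemma \ref{lem:faces}(1).

Let $\emptyset\ne S\subset J_\lambda$. By Lemma \ref{lem:faces}(2), $z+\beta_S$ is a point of $\delta+Z$, and it has distance $r$ from $\chi+\beta_S+\rho$. It is not the nearest point, because it does not maximize $\pair{\lambda}{-}$. Hence $d_\delta(\chi+\beta_S)<r$. The metric neighborhoods of $\delta+Z$ are convex and $W$-stable. So Recollection \ref{rec:rep}(2) shows that $R\pi_*\cO(\chi+\beta_S)$ is generated by bundles $L(\mu)_X$ with $\mu\prec\chi$.

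If $L(\mu)$ is a composition factor of $H^0(\chi)$ with $\mu\ne\chi$, then $\mu+\rho$ lies in the convex hull of $W(\chi+\rho)$ and is not a vertex. Therefore $\mu\prec\chi$. The assertion about $C_{\lambda,\chi}$ now follows from \eqref{eq:koszul}. For the last assertion, apply this to $(-\delta,\chi^*)$ and dualize.
\end{proof}

Let $\cH_\delta\subset\cD$ be generated by the $C_{\lambda,\chi}$ with $\chi\in M^+$, $\lambda=\lambda_\delta(\chi)\ne0$ and $\pair{\lambda}{\ell}=0$.

\begin{cor}\label{cor:generate}
For every $\delta$, the categories $\cM_\delta$, $\cN$ and $\cH_\delta$ generate $\cD$, and $\Hom^*(\cM_{\delta+t\ell},\cH_\delta)=0$ for all $t\in\bR$. If $\cY$ has finite stabilizers, then $\cH_\delta\subset\cU$, so $\cM_\delta$ generates $\Db(\cY)$.
\end{cor}

\begin{proof}
Use Lemma \ref{lem:bundles} and induction on $\prec$. In Proposition \ref{prop:reduce}, choose $C_{\lambda,\chi}$ if $\pair{\lambda}{\ell}\ge0$. Otherwise $\pair{\lambda^*}{\ell}>0$, and we choose $C_{\lambda^*,\chi^*}^\vee$. All the claims now follow from Proposition \ref{prop:C}.
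\end{proof}

\section{The main theorem}

Call $\delta$ \emph{admissible} if $M\cap\partial(\delta+\nb)=\emptyset$. This is an open condition.

\begin{thm}\label{thm:main}
Assume that $\cY$ is nonempty and has finite stabilizers, and consider $\res\colon\cM_\delta\to\Db(\cY)$.
\begin{enumerate}
\item If $\delta$ is not admissible, then $\res$ kills a nonzero object.
\item If $\delta$ is admissible, then $\res$ is a Verdier quotient functor. It is an equivalence if and only if $H^*(G,\cO_{\Xus}(t\ell))=0$ for $t\gg0$.
\item If $\cY$ is tame, then the admissible $\delta$ are dense in $M_\bR^W$, and $\res$ is an equivalence for each of them.
\item Suppose that $p>0$ and that an element of order $p$ in $G(\bar k)$ fixes a semistable point whose $G$-orbit is preserved by scaling. Then $\res$ is not fully faithful for any $\delta$. Such a point exists whenever $\cY$ is Deligne--Mumford and not tame.
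\end{enumerate}
\end{thm}

The proof occupies this section. The first two subsections do not assume that the stabilizers are finite.

\subsection{Sliding the window}

Call $\delta$ \emph{regular} if $\delta-\varepsilon\ell+\nb$ and $\delta+\nb$ contain the same lattice points for all small $\varepsilon>0$. Admissible points are regular. Regular points are dense. Indeed, for each $\chi\in M$ the set of $t$ with $\chi\in\delta+t\ell+\nb$ is a closed interval, and only finitely many of these intervals meet $[-1,1]$. So $\delta+t\ell$ is regular for all but finitely many $t\in(-1,1)$.

\begin{lem}\label{lem:slide}
Let $\delta$ be regular and $t\ge0$ real. Every $F\in\cM_\delta$ fits into an exact triangle
\[
F_t\to F\to E_t,\qquad F_t\in\cM_{\delta-t\ell},\quad E_t\in\cN,\quad \Hom^*(E_t,\cM_\delta)=0.
\]
\end{lem}

\begin{proof}
Let $I\subset[0,\infty)$ be the set of $t$ for which the statement holds. By regularity, $I$ contains a neighborhood of $0$. Since $Z$ is compact, $\cM_{\delta-t\ell}\subset\cM_{\delta-t_0\ell}$ for all $t$ near a given $t_0$. Hence $I$ is closed. It remains to show that if $0<t_0\in I$, then $t_0+\varepsilon\in I$ for all small $\varepsilon>0$.

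Put $\delta_0=\delta-t_0\ell$ and $\delta_1=\delta_0-\varepsilon\ell$. The closed $\varepsilon|\ell|$-neighborhood of $\delta_1+Z$ contains $\delta_0+Z$, and for small $\varepsilon$ it contains no further points of $\rho+M$. By Proposition \ref{prop:reduce} for $\delta_1$ and induction, every object of $\cM_{\delta_0}$ is generated by $\cM_{\delta_1}$ and the complexes $C_{\lambda,\chi}$ with
\[
\chi\in M^+,\qquad\chi+\rho\in(\delta_0+Z)\setminus(\delta_1+Z),\qquad\lambda=\lambda_{\delta_1}(\chi).
\]
Let $\mathcal E$ be the category generated by these complexes. For each of them,
\[
\pair{\lambda}{\delta_1}+h(\lambda)<\pair{\lambda}{\chi+\rho}\le\pair{\lambda}{\delta_0}+h(\lambda).
\]
It follows that $\pair{\lambda}{\ell}>0$, and then that $\pair{\lambda}{\delta_0}<\pair{\lambda}{\delta}$. Proposition \ref{prop:C} gives
\[
\Hom^*(\cM_{\delta_1},\mathcal E)=0,\qquad\Hom^*(\mathcal E,\cM_\delta)=0,\qquad\mathcal E\subset\cN.
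\]
By the first of these, there is an exact triangle $F_{t_0+\varepsilon}\to F_{t_0}\to E$ with $F_{t_0+\varepsilon}\in\cM_{\delta_1}$ and $E\in\mathcal E$. The cone of $F_{t_0+\varepsilon}\to F$ is an extension of $E_{t_0}$ by $E$, so it has the required properties.
\end{proof}

\begin{prop}\label{prop:modN}
If $\delta$ is regular, then $\cM_\delta\to\cD/\cN$ is fully faithful, and there is a semiorthogonal decomposition $\cD/\cN=\langle\cH_\delta,\cM_\delta\rangle$. Here we use the same symbols for subcategories and the subcategories generated by their images.
\end{prop}

\begin{proof}
For integers $t$ we have $\cM_{\delta-t\ell}=\cM_\delta(-t\ell)$, and $\cM_\delta$ has finitely many generators. So for any given $N\in\cN$ and $F\in\cM_\delta$ we have $\Hom^*(F_t,N)=0$ for large integers $t$.

A morphism $F\to F'$ in $\cD/\cN$ is a roof $F\leftarrow F''\to F'$ whose left arrow has negligible cone. For large $t$ the map $F_t\to F$ lifts to $F''$, so the morphism is also represented by a roof $F\leftarrow F_t\to F'$. If $F'\in\cH_\delta$, it is zero by Corollary \ref{cor:generate}. If $F'\in\cM_\delta$, then $\Hom(F,F')=\Hom(F_t,F')$ by Lemma \ref{lem:slide}, so the morphism comes from $\cD$.

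Finally, a morphism $f\colon F\to F'$ in $\cM_\delta$ which vanishes in $\cD/\cN$ factors through a negligible object. Its composite with $F_t\to F$ is then zero for large $t$, and hence $f=0$. Generation is Corollary \ref{cor:generate}.
\end{proof}

\subsection{Comparing negligible and unstable complexes}

We need two general results.

\begin{recollection}[{\cite[Theorems 1.1 and 1.5]{TvdK}}]\label{rec:CFG}
If a reductive group $G$ over a field acts on a finitely generated commutative algebra $R$, then $H^*(G,R)$ is a finitely generated algebra. For each finitely generated equivariant $R$-module $F$, the $H^*(G,R)$-module $H^*(G,F)$ is noetherian.
\end{recollection}

\begin{recollection}[{\cite{Bal05}, \cite[\S2, Theorem 2.11]{Bal07}}]\label{rec:Balmer}
Let $\cQ$ be an essentially small, rigid, idempotent complete tensor triangulated category. The support of $F\in\cQ$ is the set of prime thick tensor ideals not containing $F$. One has $\supp(F\otimes F')=\supp F\cap\supp F'$. If $\supp F\subset\supp F'$, then $F$ lies in the thick tensor ideal generated by $F'$. In particular, only $0$ has empty support. If $\supp F$ is the disjoint union of the supports of two objects, then $F$ is a direct sum of two objects with those supports.
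\end{recollection}

\begin{prop}\label{prop:tame}
Assume that $\Xss\neq\emptyset$ and that
\begin{equation}\label{eq:good}
H^{>0}\bigl(G,k[X_s]\otimes k_{t\ell}\bigr)=0\qquad\text{for all semi-invariants $s$ and all $t\ge0$.}
\end{equation}
Then $\res\colon\cM_\delta\to\Db(\cY)$ is fully faithful for every regular $\delta$.
\end{prop}

\begin{proof}
\emph{Step 1: two Koszul objects.} By Recollection \ref{rec:CFG}, the graded-commutative algebra
\[
A=\bigoplus_{t\ge0}H^*(G,\cO_X(t\ell))
\]
is finitely generated, and $\bigoplus_{t\ge0}\Hom^*(E,F(t\ell))$ is a finitely generated $A$-module for all $E,F\in\cD$. Choose finitely many bihomogeneous generators of $A$. Among those with $t>0$, let $s_1,\dots,s_a$ be the ones of cohomological degree $0$, and $u_1,\dots,u_b$ the others. The common zero locus of the $s_i$ is $\Xus$.

An element $v\in H^m(G,\cO_X(t\ell))$ is a morphism $\cO_X\to\cO_X(t\ell)[m]$. Let $K(v)$ be its cone, and put
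\[
K_s=\bigotimes_iK(s_i),\qquad K_u=\bigotimes_jK(u_j).
\]
The long exact sequence of a cone shows that every $s_i^2$ and every $u_j^2$ annihilates $\bigoplus_{t\ge0}\Hom^*(E,K_s\otimes K_u(t\ell))$. This module is finitely generated, so it vanishes for large $t$. Thus $K_s\otimes K_u\in\cN$.

\emph{Step 2: their supports are complementary.} Let $\cQ$ be the idempotent completion of $\cD/\cN$. It is rigid, because $\cN$ is a tensor ideal in a rigid category. By Step 1, $K_s$ and $K_u$ have disjoint supports in $\cQ$.

Suppose that a prime ideal contains both objects. Then it contains some $K(s_i)$ and some $K(u_j)$. By the octahedral axiom it contains $K(s_i^mu_j)$ for all $m$. Rational cohomology commutes with filtered colimits, so \eqref{eq:good} gives $s_i^mu_j=0$ for large $m$. The cone of the zero map has $\cO_X[1]$ as a summand, which contradicts the properness of the ideal. Hence every prime lies in exactly one of $\supp K_s$ and $\supp K_u$.

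\emph{Step 3: splitting a bundle in the window.} Let $V$ have weights in $\delta+\nb$. By Step 2 and Recollection \ref{rec:Balmer}, we can write $V_X=F'\oplus F''$ in $\cQ$ with $\supp F'=\supp(V_X\otimes K_s)$. In particular, $F'$ lies in the thick tensor ideal generated by $K_s$. Restriction induces a tensor functor $\cQ\to\Db(\cY)$ which kills $K_s$, and so it kills $F'$.

By Proposition \ref{prop:modN}, the projector onto $F'$ is an ordinary endomorphism of the vector bundle $V_X$. It vanishes on the dense open set $\Xss$, so it is zero. Therefore $F'=0$, and $V_X\otimes K_s\in\cN$.

\emph{Step 4: conclusion.} Let $N\in\cU$. A power of $s_i$ kills the cohomology sheaves of $N$, so a higher power $s_i^m$ acts by zero on $N$ itself. Then $N[1]$ is a summand of $N\otimes K(s_i^m)$. Repeating this for each $i$ shows that $N$ lies in the thick tensor ideal generated by $K_s$. The same applies to $N^\vee$. By Step 3,
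\[
\Hom^*_{\cD/\cN}(V_X,N)=\Hom^*_{\cD/\cN}(V_X\otimes N^\vee,\cO_X)=0.
\]
So $\cM_\delta$ is left orthogonal to the kernel of the quotient functor $\cD/\cN\to\cD/\cU$. This functor is therefore fully faithful on $\cM_\delta$, and Proposition \ref{prop:modN} finishes the proof.
\end{proof}

Condition \eqref{eq:good} holds whenever pushforward from $\cY$ to its GIT quotient is exact. This is always so in characteristic $0$. For tame $\cY$ it is \cite[Theorem 3.2]{AOV}.

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of (1)]
By Lemma \ref{lem:polytope} there is $\chi\in M^+$ with $\chi+\rho\in\partial(\delta+Z)$. Choose $\lambda\ne0$ such that $\pair{\lambda}{-}$ attains its maximum on $\delta+Z$ at this point. It is dominant by Lemma \ref{lem:faces}(1). By duality we may replace $(\delta,\chi,\lambda)$ with $(-\delta,\chi^*,\lambda^*)$, so we may assume $\pair{\lambda}{\ell}\ge0$. Then $C_{\lambda,\chi}\in\cU$ by Proposition \ref{prop:C}. It lies in $\cM_\delta$ by \eqref{eq:koszul}, Lemma \ref{lem:faces}(2) and Recollection \ref{rec:rep}(2). It is nonzero, since its degree zero part for the scaling action on $X$ is $H^0(\chi)$.
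\end{proof}

\begin{proof}[Proof of (2)]
Proposition \ref{prop:modN} identifies $\cM_\delta$ with the quotient of $\cD/\cN$ by $\cH_\delta$. Since $\cN$ and $\cH_\delta$ lie in $\cU$, the category $\Db(\cY)=\cD/\cU$ is a further quotient. If $\cN=\cU$, then $\res$ is an equivalence.

Conversely, suppose that $\res$ is an equivalence, and let $V$ have weights in $\delta+\nb$. The map
\[
\Hom^*_{\cD/\cN}(V_X,F)\to\Hom^*_{\cY}(V_X,F)
\]
is bijective for $F\in\cM_\delta$, and both sides vanish for $F\in\cH_\delta$. So it is bijective for all $F$. For $N\in\cU$, take $F=V_X\otimes N\otimes N^\vee$. We find that $V_X\otimes N$ has no nonzero endomorphisms in $\cD/\cN$, so it is negligible.

Now $\cO_X$ is generated by $\cM_\delta$ and $\cU$, and objects of $\cU$ have generic rank $0$. So $1$ is an integer combination of the numbers $\dim V$, and we may choose $V$ with $\dim V\neq0$ in $k$. Then $N$ is a summand of $V_X^\vee\otimes V_X\otimes N$. Hence $\cN=\cU$.

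It remains to compare $\cN=\cU$ with the stated vanishing. If $\cN=\cU$, then $\cO_{\Xus}$ is negligible, which gives the vanishing. Conversely, $\cU$ is generated by the equivariant coherent sheaves $F$ on $\Xus$. By Recollection \ref{rec:CFG}, $\bigoplus_{t\ge0}H^*(G,V\otimes F(t\ell))$ is finitely generated over $\bigoplus_{t\ge0}H^*(G,\cO_{\Xus}(t\ell))$ for every $G$-module $V$ of finite dimension. If the ring vanishes for large $t$, so does the module, and $F\in\cN$.
\end{proof}

\begin{proof}[Proof of (3)]
For regular $\delta$, the functor $\res$ is fully faithful by Proposition \ref{prop:tame}, and its image generates by Corollary \ref{cor:generate}. So it is an equivalence. By (1), every regular $\delta$ is therefore admissible. Thus the two notions coincide, and admissible points are dense.
\end{proof}

\begin{proof}[Proof of (4)]
Full faithfulness is preserved by field extension, so we may take $k=\bar k$. Suppose that $\res$ is fully faithful. Let $\widetilde G=G\times\Gm$, with $\Gm$ acting by scaling, and let $\widetilde\cY=\Xss/\widetilde G$. Lemma \ref{lem:bundles} applies to $\widetilde G$, and the triangles used in Proposition \ref{prop:reduce} are $\Gm$-equivariant. As in Corollary \ref{cor:generate}, it follows that $\Db(\widetilde\cY)$ is generated by the twists by characters of $\Gm$ of the bundles $V_X$ with weights in $\delta+\nb$.

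By full faithfulness, $\Hom^*$ between two of these generators has the form
\[
H^*(G,V^\vee\otimes V'\otimes\Sym^mX^\vee),
\]
which is finite-dimensional. Hence $\Hom^*(E,F)$ is finite-dimensional for all $E,F\in\Db(\widetilde\cY)$.

Let $g$ of order $p$ fix $x\in\Xss$, where $Gx$ is preserved by scaling. The stabilizer $\widetilde G_x$ surjects onto $\Gm$ with finite kernel. So its reduced identity component $S_0$ is a one-dimensional torus. The group $S=S_0\langle g\rangle$ satisfies $S/S_0\cong\bZ/p$. The orbit $\widetilde Gx=Gx$ is closed in $\Xss$, and $\widetilde G_x/S$ is finite. Therefore $f\colon BS\to\widetilde\cY$ is a finite morphism. But
\[
\Hom^*(\cO,f_*\cO)=H^*(S,k)=H^*(\bZ/p,k)
\]
is infinite-dimensional, a contradiction.

Finally, suppose that $\cY$ is Deligne--Mumford and not tame. The stabilizer group scheme over $\Xss$ is finite and unramified, so its identity section is open. Hence the locus $\{g^p=1,\ g\neq1\}$ is closed. Its image in $\Xss$ is nonempty, closed and $\widetilde G$-stable, and defines a closed $\Gm$-stable subset of the coarse space. The coarse space is projective over $\Spec k[X]^G$, which $\Gm$ contracts to a point. So every $\Gm$-orbit has a limit at $0$, and our subset contains a fixed point. A point $x$ above it is as required.
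\end{proof}

\section{Derived equivalences, tilting bundles, and base change}

\begin{cor}\label{cor:equiv}
Suppose that $\cY(\ell)$ and $\cY(\ell')$ are nonempty and tame. Then admissible $\delta$ exist, and each gives a $k[X]^G$-linear equivalence
\[
\Db(\cY(\ell))\xleftarrow{\ \sim\ }\cM(\delta+\nb)\xrightarrow{\ \sim\ }\Db(\cY(\ell'))
\]
which commutes with restriction to $\cY(\ell)\cap\cY(\ell')$.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:main}(3). Neither the window nor admissibility depends on $\ell$.
\end{proof}

Write $T(\chi)$ for the indecomposable tilting module of highest weight $\chi$.

\begin{cor}\label{cor:tilting}
Suppose that $\cY$ is nonempty and tame, that $\delta$ is admissible, and that $k[X]$ has a good filtration. Then
\[
\bigoplus_{\chi\in M^+\cap(\delta+\nb)}T(\chi)_X
\]
restricts to a tilting bundle on $\cY$. Its endomorphism algebra does not depend on $\ell$.
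\end{cor}

\begin{proof}
The set $M^+\cap(\delta+\nb)$ is closed under passing to smaller dominant weights. So these bundles generate $\cM_\delta$, by induction on the highest weight. The module $k[X]\otimes T(\chi)^\vee\otimes T(\chi')$ is a tensor product of modules with good filtrations. It therefore has a good filtration, and no higher cohomology \cite[II.4.13, II.4.21]{Jan}. Now use Theorem \ref{thm:main}(3).
\end{proof}

For the next two statements we use that on a noetherian stack with affine diagonal and finite linearly reductive stabilizers, $\mathrm D_{\mathrm{qc}}$ is compactly generated and its compact objects are the perfect complexes \cite[Theorem C]{HR15}, \cite[Theorem A]{HR17}. Thus a perfect complex thickly generates $\Perf$ if and only if its right orthogonal in $\mathrm D_{\mathrm{qc}}$ is zero.

\begin{thm}\label{thm:base}
Let $R$ be a regular noetherian domain, $G$ a split reductive group scheme over $R$, and $X$ a quasi-symmetric representation, free of finite rank over $R$. Suppose that all fibers of $\cY=\Xss(\ell)/G\to\Spec R$ are nonempty and tame. For admissible $\delta$, put
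\[
\cT=\bigoplus_{\chi\in M^+\cap(\delta+\nb)}H^0(\chi)_X.
\]
Then restriction identifies the thick subcategory of $\Perf(X/G)$ generated by $\cT$ with $\Perf(\cY)$. In particular, any two such quotients are derived equivalent over $R$.
\end{thm}

\begin{proof}
The formation of $\Xss$ commutes with base change \cite{Ses}, and so does that of $\cT$, by Kempf vanishing. Over a field, $\cT$ thickly generates the window. We use the fact that a complex of $R$-modules is zero if its derived tensor product with every residue field $\kappa(\mathfrak p)$ is zero \cite[Lemma 2.12]{Nee}.

Since $\kappa(\mathfrak p)$ is a perfect $R_{\mathfrak p}$-module, the map
\[
\RHom_{X/G}(\cT,\cT)\to\RHom_{\cY}(\cT,\cT)
\]
becomes the corresponding map for the fiber after tensoring with $\kappa(\mathfrak p)$. By Theorem \ref{thm:main}(3) it is therefore a quasi-isomorphism.

Let $F\in\mathrm D_{\mathrm{qc}}(\cY)$ be right orthogonal to $\cT$. As $\cT$ is compact on $\cY$, each $F\otimes^{\mathrm L}_R\kappa(\mathfrak p)$ is also right orthogonal to $\cT$. It vanishes by Theorem \ref{thm:main}(3) for the fiber. Applying the fact above on smooth affine charts gives $F=0$.
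\end{proof}

\begin{rem}\label{rem:disconnected}
Over a field, the equivalence extends to a smooth affine group $G'$ with identity component $G$. Let $G'$ act linearly on $X$, let $\ell$ be a character of $G'$, and let $\delta$ be an admissible real combination of characters of $G'$. Assume that $\Xss/G'$ is nonempty and tame. Take as window the thick subcategory generated by the $G'$-modules with weights in $\delta+\nb$. Full faithfulness follows from the connected case by the Hochschild--Serre spectral sequence. The map $q\colon\Xss/G\to\Xss/G'$ is finite, \'etale and surjective, so $q_*$ is left adjoint to the conservative functor $q^*$ and preserves compact generators. It takes $V_X$ to $(\operatorname{Ind}_G^{G'}V)_X$, whose weights still lie in $\delta+\nb$. This gives generation.
\end{rem}

\subsection{Examples}

By the Hilbert--Mumford criterion, $\cY$ has finite stabilizers if no nontrivial one-parameter subgroup fixes a semistable point. Any such subgroup pairs to zero with $\ell$. In the first three examples $k$ is algebraically closed and $V=k^2$.

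\begin{ex}[Failure of genericity]\label{ex:nongeneric}
Let $p=0$ and $G=\mathrm{SL}(V)\times\mathrm{SL}(V')\times\Gm$ with $\dim V'=2$. Let $\ell$ be the projection to $\Gm$, and
\[
X=V_{+}\oplus V_{-}\oplus\Hom(V,V')^{\oplus2}\ \ni\ (v_+,v_-,A_1,A_2),
\]
where $V_\pm$ is $V$ with $\Gm$-weight $\pm1$. The weights are $(\pm1,0,\pm1)$ and $(\pm1,\pm1,0)$, and $X$ is self-dual. One of the two functions $\det(A_1v_\pm,A_2v_\pm)$ is a semi-invariant, so $\Xss\ne\emptyset$.

Consider a point fixed by a one-parameter subgroup $(a,b,0)\ne0$. If $a\ne0$, then $v_\pm=0$ and the point is unstable. If $a=0$, then $A_1=A_2=0$. The point is again unstable, since the $\mathrm{SL}(V)$-invariants of $V_+\oplus V_-$ are generated by $\det(v_+,v_-)$, which has $\Gm$-weight $0$. So $\cY$ is Deligne--Mumford and Theorem \ref{thm:intro} applies. However, $(1,0,1)$ and $(-1,0,1)$ span a plane containing $M_\bR^W$, so $X$ is not generic in the sense of \cite{HLS}.
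\end{ex}

\begin{ex}[Binary cubics]\label{ex:cubic}
Let $G=\mathrm{GL}(V)$ and $X=\Sym^3V\oplus(\Sym^3V)^\vee$. Choose $\ell=\det^{\pm1}$ so that the discriminant of the first summand is a semi-invariant. A maximal torus of $\mathrm{SL}(V)$ fixes only the origin, so the stabilizers on $\Xss$ are finite in every characteristic.

Suppose $p\ge5$. A nontrivial unipotent element of $G$, or a nonzero nilpotent element of its Lie algebra, acts on each summand with one Jordan block. The vectors it fixes (respectively, kills) are sums of highest weight vectors for one Borel subgroup, and these are unstable. So no stabilizer on $\Xss$ contains $\bZ/p$ or $\alpha_p$, and $\cY$ is tame \cite[IV, \S3]{DG}. Theorem \ref{thm:intro} applies, as it does for $p=0$.

For a basis $u,v$ of $V$, the point $(uv(u+v),0)$ has discriminant $1$, and its orbit is preserved by scaling. It is fixed by the substitutions $(u,v)\mapsto(v,u)$ and $(u,v)\mapsto(v,-u-v)$, of orders $2$ and $3$. By Theorem \ref{thm:main}(4), for $p=2,3$ the functor $\res$ is not fully faithful for any $\delta$.
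\end{ex}

\begin{ex}[Inequivalent quotients]\label{ex:frobenius}
Let $p>0$, $G=\mathrm{GL}(V)$ and
\[
X=V^{\oplus2p}\oplus\bigl(V^{(1)\vee}\bigr)^{\oplus2},
\]
where $V^{(1)}$ is the Frobenius twist. This representation is quasi-symmetric. For one choice of $\ell=\det^{\pm1}$, a point is semistable when its first $2p$ components span $V$, and $\cY$ is a smooth variety. For the other, a point is semistable when its last two components span $V^{(1)\vee}$. The stabilizers are then finite, and $\cY$ contains the classifying stack of the Frobenius kernel of $G$ as a closed substack. So there is a finite morphism $f\colon B\alpha_p\to\cY$, and $\Hom^*(\cO,f_*\cO)=H^*(\alpha_p,k)$ is unbounded. This cannot happen on a smooth variety. The two quotients are therefore not derived equivalent.
\end{ex}

We do not know whether a quasi-symmetric representation of a connected group can have a quotient which is Deligne--Mumford and not tame.

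\begin{ex}[Symmetric quivers]\label{ex:quiver}
Let $X$ be the space of representations of a symmetric quiver with dimension vector $(v_i)$, over $\bZ$, and let $G=(\prod_i\mathrm{GL}_{v_i})/\Gm$. Choose $\ell$ so that no nonzero proper subdimension vector has slope zero. Then $G$ acts freely on $\Xss$ in every characteristic \cite{King}. If $\Xss$ is nonempty over $\mathbb Q$, a semi-invariant with coprime integer coefficients shows that it is nonempty modulo every prime. By Theorem \ref{thm:base}, all nonempty moduli spaces obtained in this way are derived equivalent over $\bZ$. Over a field, $k[X]$ has a good filtration, by the Cauchy filtration \cite{ABW} and \cite[II.4.21]{Jan}. So Corollary \ref{cor:tilting} gives explicit tilting bundles on these spaces in every characteristic.
\end{ex}

\end{document}
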